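\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Atomic four-wave mixing: the Pauli limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Fermi gas can replace a Bose-Einstein condensate as the grating in Bragg-regime four-wave mixing, to all orders in the coupling and with Doppler dephasing, back-action and depletion included. The answer is set by one time, $\tau=M^2\varepsilon/\pi\hbar^3Kn$, where $M$ is the atomic mass, $n$ the density, $K$ the grating wave number and $\varepsilon$ the transverse kinetic energy per atom. For mixing times $T\ll\tau$ a Fermi sea diffracts like a condensate, with an explicit error bound. An exact operator sum rule shows that no fermionic state, at any probe intensity, has an efficiency above $2\Omega^2\tau T$, where $\Omega$ is the Bragg coupling frequency. For a weak probe and $T\gg\tau$ the optimal efficiency is $\sin^2(\Omega\sqrt{\tau T})$, up to full conversion, against $\sin^2(\Omega T)$ for a condensate. A chirped grating in an ordinary Fermi sea attains this optimum, and so reaches unit efficiency long after its Doppler coherence time.\\[3pt]
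PACS numbers: 03.75.Ss, 03.75.-b, 42.50.Nn
\end{abstract}

\maketitle

Atomic four-wave mixing \cite{Deng}, superradiant Rayleigh scattering \cite{SR} and matter-wave amplification \cite{Amp} were first observed with condensates, and are often ascribed to Bose stimulation. Moore and Meystre \cite{MM} showed that this mechanism is not required. To lowest order in the coupling, and for atoms frozen in place, one test particle is Bragg scattered almost identically by Bose and Fermi gratings of the same mean density. Ketterle and Inouye \cite{KI} reached a similar conclusion from Dicke's theory \cite{Dicke}, with the proviso that the mixing be faster than the Doppler dephasing of the grating. They also noted that dephasing can be slowed by narrowing the Fermi sea along the grating wave vector and widening it transversely. Collective recoil has since been seen in a Fermi gas \cite{Wang}.

The status of that proviso has remained unclear. Christ, Search and Meystre \cite{Christ} computed the dephasing of a freely evolving grating and proposed to reverse it with echoes. Miyakawa {\em et al.} \cite{Miya} found numerically, in a mean-field approximation, that back-action from the probe can keep a grating alive beyond its dephasing time. Recent bounds on the peak emission rate of atomic ensembles \cite{Rusconi} do not settle the matter, since Bose and Fermi gratings initially scatter at the same rate.

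This letter answers three questions in the Bragg regime. The first is whether the equivalence of Ref.~\cite{MM} survives at all orders and for many probe particles. We prove that it does, with an explicit error. The second is whether some other state, or a strong probe, lets fermions keep up with bosons indefinitely. We rule this out with a bound valid for every many-body state. The third is how well fermions can do once they have fallen behind. We find the asymptotically exact optimum for a weak probe, and a grating that attains it.

We set $\hbar=1$. The grating consists of $N$ noninteracting atoms of mass $M$ in a cylinder of length $L$, periodic along its axis $z$, whose hard side walls enclose an area $A$. The volume is $V=AL$ and the density is $n=N/V$. In the Bragg regime each atom is restricted to a pair of side modes. These share a transverse level $\nu$, of energy $e_\nu$, and have axial wave numbers $q$ (label $\downarrow$) and $q+K$ (label $\uparrow$). Here $q$ and $K$ are multiples of $2\pi/L$, and $|q|<K/2$. The two energies differ by $K^2/2M+vq$, with $v=K/M$. We call the modes with a given $q$ a velocity class, and assign to it the spin
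\begin{equation}
S_q^+=\sum_\nu a^\dag_{q\nu\uparrow}a_{q\nu\downarrow},\qquad
S_q^z=\tfrac12(N_{q\uparrow}-N_{q\downarrow}),
\end{equation}
where $N_{q\alpha}=\sum_\nu a^\dag_{q\nu\alpha}a_{q\nu\alpha}$.

The probe contains $N_p$ particles, which may be photons or atoms of either statistics. Each has an incident and a diffracted mode, described by a spin-$\frac12$ operator ${\bf j}_l$ with $j_l^z=+\frac12$ in the incident mode. With ${\bf S}=\sum_q{\bf S}_q$ and ${\bf J}=\sum_l{\bf j}_l$, a contact interaction of strength $\lambda>0$ gives
\begin{equation}
H=\sum_q vq\,S_q^z+\sum_l\Delta_l(t)j_l^z+g(J^-S^++J^+S^-),
\label{H}
\end{equation}
where $g=\lambda/V$. Terms that depend only on conserved occupation numbers have been dropped. Since $S^z+J^z$ is conserved, the recoil shift has been absorbed into the detunings $\Delta_l(t)$, which are arbitrary piecewise continuous functions. This is the coupled Bloch-vector model of Ref.~\cite{Miya}, taken in three dimensions and without factorization.

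All probe particles start in their incident modes. The number diffracted is $n_d=N_p/2-J^z$, and the efficiency is $\eta=\langle n_d\rangle/N_p$. The Bragg coupling frequency is
\begin{equation}
\Omega=gN/2=\lambda n/2 .
\end{equation}
A weak resonant probe on a large condensate grating of full contrast has $\eta=\sin^2\Omega T$ after a time $T$.

\medskip
We begin with the equivalence. Let the fermions occupy any $N$ pairs $m=(q,\nu)$, one atom per pair, so that each atom is a spin ${\bf s}_m$ with Doppler shift $\delta_m=vq$. A Bragg pulse prepares
\begin{equation}
|\psi_F\rangle=2^{-N/2}\prod_m\left(a^\dag_{m\downarrow}+e^{i\phi_m}a^\dag_{m\uparrow}\right)|0\rangle
\label{psiF}
\end{equation}
with all $\phi_m$ equal. More generally we allow any state that is symmetric in the spins. This includes the weak seed of a matter-wave amplifier and the unseeded gas of superradiance. We compare it with a condensate in the same spin state and with the same mean velocity. After absorbing the mean shift into $\Delta_l$ we have $\sum_m\delta_m=0$ for the fermions, and $\delta_m=0$ for the condensate. With $\sigma^2=N^{-1}\sum_m\delta_m^2$, we find for all $g$, $N$, $N_p$ and $T$
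\begin{equation}
|\eta_F-\eta_B|\le\Omega T\left[\frac{(\sigma T)^2}{\sqrt3}+\frac{\sqrt3\,\sigma T}{\sqrt N}\right]\cosh\kappa T,
\label{equiv}
\end{equation}
where $\kappa=\Omega\sqrt{24N_p/N}$.

To prove this, let ${\cal P}$ project onto the states symmetric in the atomic spins. For a vector operator ${\bf X}$ define $|{\bf X}|^2$ as the supremum of $\sum_a\|X^a\psi\|^2$ over unit vectors $\psi={\cal P}\psi$. We use two properties of this seminorm.

(i) If $\dot{\bf X}={\bf U}\times{\bf X}+{\bf Y}$, with Hermitian $U^a$ acting from the left, then $|{\bf X}(t)|\le|{\bf X}(0)|+\int_0^t|{\bf Y}|$. This holds because the operator matrix ${\bf U}\times$ is anti-Hermitian, and so generates a unitary evolution.

(ii) If ${\bf Z}$ is a spin of magnitude at most $s\ge\frac12$ that commutes with ${\cal P}$, then $|{\bf X}_\perp\times{\bf Z}|\le\sqrt6\,s|{\bf X}|$, where $\perp$ denotes the $xy$ part. Indeed, the $x$ and $y$ components contribute at most $|{\bf X}|^2\|Z^z\psi\|^2$ to the square, and the $z$ component at most $2|{\bf X}|^2(\|Z^x\psi\|^2+\|Z^y\psi\|^2)$. The total is at most $2s(s+1)|{\bf X}|^2\le6s^2|{\bf X}|^2$.

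With ${\bf D}=\sum_m\delta_m{\bf s}_m$, the Heisenberg equations are
\begin{align}
\dot{\bf S}&=2g{\bf J}_\perp\times{\bf S}+\hat z\times{\bf D},\nonumber\\
\dot{\bf D}&=2g{\bf J}_\perp\times{\bf D}+\hat z\times\textstyle\sum_m\delta_m^2{\bf s}_m,\nonumber\\
\dot{\bf j}_l&=(\Delta_l\hat z+2g{\bf S}_\perp)\times{\bf j}_l .
\label{heis}
\end{align}
On symmetric states ${\bf s}_m\cdot{\bf s}_{m'}=\frac14$ for $m\ne m'$, so $|{\bf D}(0)|^2=N\sigma^2/2$. Since $|\hat z\times{\bf s}_m|=1/\sqrt2$, property (i) gives
\begin{equation}
|{\bf D}(t)|\le\sigma\sqrt{N/2}+N\sigma^2t/\sqrt2 .
\end{equation}
Let ${\bf S}^0$ and ${\bf j}_l^0$ solve Eqs.~(\ref{heis}) with all $\delta_m=0$. They commute with ${\cal P}$ and describe the condensate. The differences ${\bf x}={\bf S}-{\bf S}^0$ and ${\bf y}_l={\bf j}_l-{\bf j}_l^0$ obey
\begin{align}
\dot{\bf x}&=2g{\bf J}_\perp\times{\bf x}+2g\textstyle\sum_l{\bf y}_{l\perp}\times{\bf S}^0+\hat z\times{\bf D},\nonumber\\
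\dot{\bf y}_l&=(\Delta_l\hat z+2g{\bf S}_\perp)\times{\bf y}_l+2g\,{\bf x}_\perp\times{\bf j}_l^0 .
\end{align}
Put $u=\max_l|{\bf y}_l|$. Properties (i) and (ii) give $u\le\sqrt6\,g\int|{\bf x}|$ and $|{\bf x}|\le\int(\sqrt6\,gNN_pu+|{\bf D}|)$. Iterating these inequalities yields
\begin{equation}
u(T)\le\sqrt6\,g\int_0^T\!dt\,\frac{\sinh\kappa(T-t)}{\kappa}\,|{\bf D}(t)| .
\end{equation}
Equation (\ref{equiv}) follows from $\sinh x\le x\cosh x$ and $|\eta_F-\eta_B|\le u$.

At fixed $\Omega T$ and $N_p/N$ the error is thus of second order in $\sigma T$ for large $N$, even when the probe and the grating deplete each other.

\medskip
We now turn to the upper bound. From here on the initial state $\Psi$ of the $N$ atoms is arbitrary, and mixed states are included by purification. We assume $T\le L/v$, the time in which the two side modes slide past each other by one sample length. Let $\Pi_q$ project onto ${\bf S}_q^2\ne0$, and define
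\begin{equation}
{\cal C}=\sum_q\langle4{\bf S}_q^2+\Pi_q\rangle .
\end{equation}
Each class of spin $S>0$ contributes $(2S+1)^2$ to this conserved sum. With $B=gJ^-$ and $N_\downarrow=\sum_qN_{q\downarrow}$, the central inequality of this letter is
\begin{equation}
\big|\langle N_\downarrow(T)-N_\downarrow(0)\rangle\big|^2\le{\cal C}\,\frac Lv\int_0^T\!dt\,\langle B(t)B^\dag(t)\rangle .
\label{main}
\end{equation}
All operators in it evolve under the full Hamiltonian. It holds for either statistics, and $B$ could be any bounded operator of the probe.

The proof rests on the fact that $B$ commutes with the atomic field operators at equal times. It can therefore be placed on their right. The row vector $a=(a_{q\nu\uparrow},a_{q\nu\downarrow})$ then obeys
\begin{equation}
i\dot a=a\,h(t),\qquad
h(t)=\begin{pmatrix}\delta/2&B^\dag(t)\\B(t)&-\delta/2\end{pmatrix},
\end{equation}
with $\delta=vq$. Hence $a(t)=a(0)W_\delta(t)$, where $i\dot W_\delta=W_\delta h$ and $W_\delta(0)=1$. Because $h$ is Hermitian, $W_\delta$ is unitary on the product of $\mathbb C^2$ with the many-body space. It is defined for every real $\delta$, always with the same $B(t)$. We introduce the unit vectors
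\begin{equation}
\chi^0=|{\downarrow}\rangle\otimes\Psi,\qquad\chi_\delta=e^{-i\delta T/2}W_\delta(T)\chi^0 .
\end{equation}

First we bound the transfer in one class by $\|\chi_\delta-\chi^0\|$. Inserting $a(T)=a(0)W_\delta(T)$ into $N_{q\downarrow}(T)$ gives
\begin{equation}
\langle N_{q\downarrow}(T)\rangle=\langle\chi_\delta|\tfrac12N_q+Q|\chi_\delta\rangle,\quad
Q=\begin{pmatrix}S_q^z&S_q^+\\S_q^-&-S_q^z\end{pmatrix},
\end{equation}
where $N_q=N_{q\uparrow}+N_{q\downarrow}$ and $Q$ are taken at $t=0$. The operators $N_q$, ${\bf S}_q^2$ and $\Pi_q$ commute with $H$ and $B$, and hence with $W_\delta$. Their expectations in $\chi_\delta$ and $\chi^0$ therefore agree. The spin algebra gives $Q^2={\bf S}_q^2+Q$, so $Q'=Q-\Pi_q/2$ satisfies $Q'^2={\bf S}_q^2+\Pi_q/4$. The change in $\langle N_{q\downarrow}\rangle$ equals ${\rm Re}\,\langle\chi_\delta-\chi^0|Q'|\chi_\delta+\chi^0\rangle$, and so
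\begin{equation}
\big|\langle N_{q\downarrow}(T)-N_{q\downarrow}(0)\rangle\big|\le\langle4{\bf S}_q^2+\Pi_q\rangle^{1/2}\|\chi_\delta-\chi^0\| .
\label{class}
\end{equation}

Next we sum over classes. The Dyson series for $W_\delta$ reads
\begin{align}
\langle\chi^0|\chi_\delta\rangle=1+\sum_{k\ge1}&(-1)^k\!\int_{0<t_1<\dots<t_{2k}<T}\!\!d^{2k}t\;e^{-i\delta\zeta}\nonumber\\
&\times\langle B(t_1)B^\dag(t_2)\cdots B^\dag(t_{2k})\rangle ,
\end{align}
where $\zeta=\sum_{i=1}^k(t_{2i}-t_{2i-1})$ lies in $[0,T]$. Integrating at fixed $\zeta$ gives
\begin{equation}
1-\langle\chi^0|\chi_\delta\rangle=\int_0^T\!d\zeta\,F(\zeta)e^{-i\delta\zeta},\qquad F=\sum_{k\ge1}F_k .
\end{equation}
Each $F_k$ is continuous and independent of $\delta$, and the volume of its integration region gives
\begin{equation}
|F_k(\zeta)|\le\|B\|^{2k}\frac{\zeta^{k-1}(T-\zeta)^k}{(k-1)!\,k!}.
\end{equation}
Thus $F$ is continuous and $F(T)=0$. Only $k=1$ survives at $\zeta=0$, so $F(0)=\int_0^T\langle BB^\dag\rangle dt$, which is real.

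Extend $F$ by $F(-\zeta)=F(\zeta)^*$, and by zero for $|\zeta|>T$. The extension is continuous, and its Fourier transform is $2-2\,{\rm Re}\langle\chi^0|\chi_\delta\rangle=\|\chi_\delta-\chi^0\|^2\ge0$. Now periodize it with period $L/v\ge T$, which leaves its value at the origin unchanged. By Fej\'er's theorem, a continuous periodic function with nonnegative Fourier coefficients equals their sum at the origin. We obtain the exact sum rule
\begin{equation}
\sum_{q\in(2\pi/L)\mathbb Z}\|\chi_{vq}-\chi^0\|^2=\frac Lv\int_0^T\!dt\,\langle B(t)B^\dag(t)\rangle .
\label{sumrule}
\end{equation}
Equations (\ref{class}) and (\ref{sumrule}) and the Cauchy-Schwarz inequality prove Eq.~(\ref{main}).

For a prescribed classical field, identities of this kind are familiar as the Zakharov-Shabat trace formula \cite{ZS} and the pulse-energy formulas of magnetic resonance \cite{Epstein}. Equation (\ref{sumrule}) applies to a quantized field that is driven by, and entangled with, the atoms. The constant in Eq.~(\ref{main}) cannot be improved. To see this, take $T=L/v$, a small $c$-number $B$, and $r$ atoms polarized along $y$ in the class $q=0$. To leading order in $B$ the two sides are $(rBT)^2$ and $[(r+1)BT]^2$.

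Statistics enters only through ${\cal C}$. A condensate can place all atoms in one class, with ${\cal C}=(N+1)^2$. For fermions, empty and doubly occupied pairs carry no spin. If $r_q$ counts the singly occupied pairs in class $q$, then $4{\bf S}_q^2+\Pi_q\le r_q^2+3r_q$. These atoms occupy distinct transverse levels. The Li-Yau inequality \cite{LY} states that the lowest $r$ Dirichlet eigenvalues of $-\nabla^2$ on a bounded plane domain of area $A$ sum to at least $2\pi r^2/A$. The transverse kinetic energy of class $q$ is therefore at least $\pi r_q^2/MA$. Writing $\varepsilon$ for the mean transverse kinetic energy per atom, we obtain
\begin{equation}
{\cal C}\,\frac Lv\le N^2\tau,\qquad
\tau=\frac1{vn}\left(\frac{M\varepsilon}\pi+\frac3A\right).
\label{tau}
\end{equation}
For a wide sample $\tau=M^2\varepsilon/\pi Kn$.

Conservation of $S^z+J^z$ makes the left side of Eq.~(\ref{main}) equal to $(N_p\eta)^2$. On the right, $J^-J^+\le n_d(N_p-n_d+1)\le N_pn_d$. Hence $\eta(t)^2\le4\Omega^2\tau I(t)$, where $I(t)=\int_0^t\eta$. Since $\dot I=\eta$, integration gives $\sqrt{I(t)}\le\Omega\sqrt\tau\,t$, and therefore
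\begin{equation}
\eta_F(T)\le2\,\Omega^2\tau\,T .
\label{pauli}
\end{equation}
This holds for every fermionic state, at any coupling, for any detunings and for any number of probe particles. The fermionic efficiency is bounded by a constant rate times $T$, whereas the bosonic one grows as $\Omega^2T^2$. Neither entanglement nor the back-action found in Ref.~\cite{Miya} can remove this difference.

\medskip
For a weak probe the bound can be made exact. We first show that every fermionic state satisfies
\begin{equation}
\arcsin\sqrt{\eta_F}\le\Omega\sqrt{\tau T}+{\cal E},\quad
{\cal E}=\frac{2N_p}{N}\Omega^2T^2+\frac{2\Omega T}{\sqrt N}.
\label{weak}
\end{equation}
Only the term $H_l=g(j_l^-S^++j_l^+S^-)$ changes the probability $\eta_l$ that particle $l$ has been diffracted. The uncertainty relation, used as by Mandelstam and Tamm \cite{MT}, gives $|\dot\eta_l|\le2[\eta_l(1-\eta_l)\langle H_l^2\rangle]^{1/2}$. Since $H_l^2\le g^2(S^+S^-+N)$,
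\begin{equation}
\arcsin\sqrt{\eta_l}\le g\int_0^T\!dt\left[\|S^-(t)\Psi\|+\sqrt N\right].
\label{MT}
\end{equation}
Let $S_f^-(t)=\sum_qe^{-ivqt}S_q^-(0)$ be the freely evolving grating. Integrating $\dot S_q^-=-ivqS_q^-+2igJ^-S_q^z$ shows that
\begin{equation}
\|S^-(t)-S_f^-(t)\|\le gNN_pt .
\label{free}
\end{equation}
Parseval's identity on $[0,L/v]$ gives
\begin{equation}
\int_0^T\!dt\,\|S_f^-\Psi\|^2\le\frac Lv\sum_q\langle S_q^+S_q^-\rangle\le\frac{{\cal C}L}{4v}\le\frac{N^2\tau}4 .
\end{equation}
Inserting the last two bounds into Eq.~(\ref{MT}), and using the Cauchy-Schwarz inequality in $t$, proves Eq.~(\ref{weak}) for each $\eta_l$ and hence for their mean.

To attain this bound we use the state (\ref{psiF}) with velocity-dependent phases $\phi_m=\phi(\delta_m)$, and a common detuning $\Delta(t)$. Then $\langle S_f^-(t)\rangle=NG(t)/2$, where
\begin{equation}
G(t)=\frac1N\sum_me^{i[\phi(\delta_m)-\delta_mt]} .
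\end{equation}
We compare each probe particle with a two-level system driven by
\begin{equation}
H_{\rm cl}=\Delta(t)j^z+\Omega\,[G(t)j^++G^*(t)j^-].
\label{Hcl}
\end{equation}
By Eqs.~(\ref{heis}), $\langle{\bf j}_l\rangle$ obeys the Bloch equation of $H_{\rm cl}$ with the extra term $2g\langle{\bf R}_\perp\times{\bf j}_l\rangle$, where ${\bf R}={\bf S}-\langle{\bf S}_f\rangle$. The length of this term is at most $g(\|R^x\Psi\|+\|R^y\Psi\|)$. The variances of $S_f^{x,y}$ in a product state are at most $N/4$, so Eq.~(\ref{free}) gives $\|R^{x,y}\Psi\|\le gNN_pt+\sqrt N/2$. Integrating in time,
\begin{equation}
|\eta-\eta_{\rm cl}|\le2{\cal E}.
\end{equation}
The case $G=1$, $\Delta=0$ gives the condensate result quoted above.

We now enlarge the sample in all directions at fixed $n$, $\Omega$ and $T$, with $N_p/N\to0$, so that ${\cal E}\to0$. We fill an ellipsoidal Fermi sea with transverse semiaxis $k_\perp$ and axial semiaxis $k_z<K/2$. By Weyl's law, $n=k_\perp^2k_z/6\pi^2$ and $\varepsilon=k_\perp^2/5M$, so such a sea exists for any $n$ and $\varepsilon$ compatible with $k_z<K/2$. Its Doppler profile is
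\begin{equation}
f(\delta)=\frac3{4w}\left(1-\frac{\delta^2}{w^2}\right),\qquad|\delta|\le w=vk_z,
\end{equation}
and $G(t)=\int d\delta\,f(\delta)e^{i[\phi(\delta)-\delta t]}$. Direct evaluation gives
\begin{equation}
\tau=\frac{6\pi}{5w}=2\pi\!\int\!f^2\,d\delta,\qquad\sigma\tau=\frac{6\pi}{5\sqrt5}\approx1.7 .
\label{sea}
\end{equation}
By Plancherel's theorem $\int_{-\infty}^\infty|G|^2dt=\tau$, whatever the phases.

It remains to spread this fixed total evenly over $[0,T]$. We borrow the stationary-phase construction used for frequency-modulated radar pulses \cite{Fowle}, and choose
\begin{equation}
\phi'(\delta)=\frac{2\pi T}\tau\int_{-w}^\delta f(\delta')^2\,d\delta' .
\label{chirp}
\end{equation}
This function rises from $0$ to $T$. For each $0<t<T$ there is exactly one class $\delta_*(t)$ that rephases, $\phi'(\delta_*)=t$, and there $\phi''=2\pi Tf^2/\tau>0$. As $T/\tau\to\infty$ at fixed $t/T$, the method of stationary phase gives
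\begin{equation}
\sqrt{T/\tau}\;G(t)\,e^{-i\alpha(t)}\to1,\quad
\alpha=\phi(\delta_*)-\delta_*t+\frac\pi4 .
\end{equation}
As a function of $t/T\in(0,1)$, the left side has $L^2$ norm at most one. By Vitali's theorem it therefore also converges in $L^1$, that is,
\begin{equation}
\int_0^T\!dt\,\big|G(t)-\sqrt{\tau/T}\,e^{i\alpha(t)}\big|=o(\sqrt{\tau T}).
\end{equation}
At fixed $\Omega\sqrt{\tau T}$, replacing $G$ by $\sqrt{\tau/T}\,e^{i\alpha}$ in Eq.~(\ref{Hcl}) thus changes $\eta_{\rm cl}$ by $o(1)$. Finally we sweep the probe across the Doppler line, $\Delta(t)=\delta_*(t)=-\dot\alpha$. In the frame rotating with $\alpha$, Eq.~(\ref{Hcl}) becomes $2\Omega\sqrt{\tau/T}\,j^x$, and $\eta\to\sin^2(\Omega\sqrt{\tau T})$. If this angle exceeds $\pi/2$, lowering the contrast of the grating reduces it to $\pi/2$.

Together with Eq.~(\ref{weak}), this determines the optimum over all fermionic states of given $n$ and $\varepsilon$, and over all detunings. For a large sample, a weak probe and $T/\tau\to\infty$,
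\begin{equation}
\eta_F^{\max}=\sin^2\min\left\{\frac\pi2,\;\Omega\sqrt{\tau T}\right\}.
\label{opt}
\end{equation}
Its small-angle limit also shows that the general bound (\ref{pauli}) is sharp to within a factor of two.

An isotropic sea with Fermi velocity $v_F$ has $w=Kv_F$. After an ordinary Bragg pulse $G=3(\sin wt-wt\cos wt)/(wt)^3$, as in Ref.~\cite{Christ}. This function is absolutely integrable, so a weak probe reaches only $\eta=O(\Omega^2\tau^2)$, however long one waits. The same sea with the chirp (\ref{chirp}) converts the probe completely at arbitrarily weak coupling. For $\Omega\tau\ll1$ the time required is
\begin{equation}
T_{\min}=\frac{\pi^2}{4\Omega^2\tau}=\frac{5\pi Kv_F}{24\,\Omega^2},
\end{equation}
and no state with the same density and transverse energy is faster.

\medskip
The origin of these results can be seen already for $N=2$. In the state (\ref{psiF}) the free grating has
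\begin{equation}
\langle S_f^+S_f^-\rangle=1+\tfrac12\cos[(\delta_1-\delta_2)t-\phi_1+\phi_2].
\end{equation}
The second term is the interference between paths identified in Ref.~\cite{MM}. The phases decide when it is constructive, but it averages to zero unless the two atoms share a velocity class. Only such pairs contribute to the time-integrated enhancement, and the Pauli principle charges transverse energy for each atom added to a class. The sum rule (\ref{sumrule}) shows that this counting continues to limit the transfer at all orders.

Our statements are theorems about the Hamiltonian (\ref{H}). They assume a sample uniform along $z$, a single recoil per atom, and no collisions within the grating. They also assume that no external pulses act on the grating during the mixing, so active echo schemes \cite{Christ} are not covered. The model omits the diffuse scattering that appears in the angular distributions of Ref.~\cite{MM}. For an $s$-wave probe of the same mass, a golden-rule estimate puts the diffuse rate at about $K^2/M\varepsilon$ times $\Omega^2\tau$ when this ratio is large. The optimum (\ref{opt}) is therefore most relevant to photons in a ring cavity, or to gases with large transverse energy.

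Within this model the comparison between fermions and bosons is governed by $\tau$. By Eqs.~(\ref{equiv}) and (\ref{sea}), a Fermi sea reproduces a condensate for $T\ll\tau$, at fixed $\Omega T$ and $N_p/N$. By Eq.~(\ref{weak}), no large fermionic grating can match a condensate's conversion of a weak probe, up to its first maximum, unless $T\le\tau$, that is, unless $\varepsilon\ge\pi KnT/M^2$. Beyond that point efficient mixing is still possible, but the interaction time $T$ is replaced by the geometric mean $\sqrt{\tau T}$.

\end{document}
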